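# Multifractality and lack of self-averaging in the disordered Heisenberg chain without assuming localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalized dimensions $D_q$ of the disordered Heisenberg chain have so far been obtained from numerics, from heuristic counts of resonances, or from an ansatz borrowed from the Fibonacci lattice. We derive an analytical expression for strong disorder, with no free parameter, and prove that it bounds the averaged inverse participation ratios of the mid-spectrum eigenstates in the thermodynamic limit. These averages are therefore multifractal whether or not the chain is many-body localized. When the system size is proportional to the disorder strength, the expression becomes exact for $q>1$. In that regime we find the full distribution of the inverse participation ratios and prove that their relative variance grows exponentially, with exponent $D_2/4$ for $q=2$.

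---

A many-body eigenstate can be far from ergodic and still occupy exponentially many spin configurations. This is quantified by the generalized dimensions $D_q$, and one speaks of multifractality when they vary with $q$. For the Heisenberg chain with disorder strength $h$, Solórzano, Santos, and Torres-Herrera [1] made two numerical observations on chains of up to 18 spins. The inverse participation ratios that define $D_q$ are not self-averaging outside the chaotic region, and near the apparent transition to many-body localization (MBL), $D_q$ follows a formula for the Fibonacci lattice.

The theory behind such observations is incomplete. Resonance counting and numerics give $D_q\propto1/h$ at strong disorder [2,3], and recent works relate $D_2$ to models of localized eigenstates [4,5]. Exponentially growing fluctuations were derived for a toy model of independent spins [6]. These arguments presuppose localization, whose stability in long chains is disputed [7].

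The rigorous results do not close this gap. Proofs of MBL assume a property of the level statistics [8,9], or treat an Ising chain with weak links [10]. The closest unconditional result is due to De Roeck, Giacomin, Huveneers, and Prośniak [11]. They showed that a chain of length $L$ with weak coupling $\gamma$ is localized with probability at least $\exp(-\gamma^{c}L)$, for some $c>0$. Their construction discards every resonance, including those that determine $D_q$.

Here we keep those resonances and discard only the others, at a cost in probability that does not affect the leading order. This gives explicit results for $D_q$ and for the fluctuations, with no hypothesis about the phase of the system.

The system is a ring with an even number $L$ of spins 1/2,

$$H=\sum_{k=1}^L\vec S_k\cdot\vec S_{k+1}+\sum_{k=1}^Lh_kS^z_k,\tag{1}$$

where the $h_k$ are independent and uniform in $[-h,h]$. We use the sector of zero magnetization, of dimension $\mathcal N=\binom L{L/2}$. In the basis of configurations $\sigma\in\{\pm1\}^L$, an eigenstate has $\mathrm{IPR}_q=\sum_\sigma|\langle\sigma|\psi\rangle|^{2q}$. Following Ref. [1], $\langle\cdot\rangle$ averages over the disorder and over 2% of the eigenstates, which we take to be the central ones in order of energy. We define

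$$D_q=-\frac{\ln\langle\mathrm{IPR}_q\rangle}{(q-1)\ln\mathcal N},\qquad R_q=\frac{\langle\mathrm{IPR}_q^2\rangle}{\langle\mathrm{IPR}_q\rangle^2}-1,\qquad\nu_q=\frac{\ln(1+R_q)}{\ln\mathcal N}.\tag{2}$$

*Resonant pairs.—* Two antiparallel neighbors with detuning $y$ form a two-level system whose eigenstates have

$$i_q(y)=p^q+(1-p)^q,\qquad p=\tfrac12\Big(1+\frac y{\sqrt{1+y^2}}\Big).$$

Small detunings have density $1/(2h)$, and half of the bonds are antiparallel. This leads us to introduce

$$\Psi_q(s)=\frac14\int_{-\infty}^\infty\big[1-i_q(y)^s\big]\,dy,\qquad s>0,\tag{3}$$

which is finite for $q>1/2$ and equals $-\infty$ for $0<q\le1/2$. Since $dy=dp/\{4[p(1-p)]^{3/2}\}$, the case $s=1$ is a beta integral,

$$d_q:=\frac{\Psi_q(1)}{(q-1)\ln2}=\frac{\sqrt\pi}{4\ln2}\,\frac{\Gamma(q-1/2)}{\Gamma(q)}.\tag{4}$$

This function is strictly decreasing. The same ratio of Gamma functions is known from two-level resonances in critical random matrices [12]. What needs proof is that it controls the exact eigenstates of an interacting chain, whose level spacing is exponentially small. Both theorems below are proved in the Supplemental Material.

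*Multifractality in the thermodynamic limit.—* In our first result, $L\to\infty$ is taken at fixed $h$.

**Theorem 1.** For all $q,s>0$,

$$\liminf_{h\to\infty}\ \liminf_{L\to\infty}\ \frac hL\ln\langle\mathrm{IPR}_q^s\rangle\ \ge\ -\Psi_q(s).\tag{5}$$

With $s=1$ and $o(1)\to0$ as $h\to\infty$, this says

$$\limsup_{L\to\infty}D_q\le\frac{d_q+o(1)}h\quad(q>1),\qquad\liminf_{L\to\infty}D_q\ge\frac{d_q-o(1)}h\quad(\tfrac12<q<1).\tag{6}$$

For $q\le1/2$, the product $h\liminf_LD_q$ diverges with $h$. Hence, for any $0<q<1<q'$ and all sufficiently large $h$,

$$\liminf_{L\to\infty}D_q>\limsup_{L\to\infty}D_{q'}.\tag{7}$$

The averaged moments are thus multifractal. In particular, they are neither those of ergodic states, $D_q\equiv1$, nor those of states localized in configuration space, $D_q\equiv0$.

The proof uses only a fraction $e^{-o(L/h)}$ of the samples. Even if typical long chains were thermal, the averaged $D_2$ would remain at most of order $1/h$. A small averaged $D_2$ therefore does not by itself establish MBL.

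*Self-averaging.—* The bound (5) is attained when the chain holds a finite, but arbitrarily large, number of strongly resonant pairs.

**Theorem 2.** Let $L,h\to\infty$ with $L/h\to\lambda\in(0,\infty)$. For all $q>1$ and $s>0$,

$$\langle\mathrm{IPR}_q^s\rangle\to e^{-\lambda\Psi_q(s)}.\tag{8}$$

In this limit,

$$hD_q\to d_q,\qquad h\nu_q\to\frac1{4\ln2}\int_{-\infty}^\infty[1-i_q(y)]^2\,dy>0.\tag{9}$$

For $q=2$ we have $1-i_2=1/[2(1+y^2)]$, so $\Psi_2(1)=\pi/8$, $\Psi_2(2)=7\pi/32$, and

$$hD_2\to\frac\pi{8\ln2},\qquad R_2\to e^{\pi\lambda/32}-1,\qquad\frac{\nu_2}{D_2}\to\frac14.\tag{10}$$

The number of independent eigenstate samples needed for a given relative standard error thus grows exponentially with $L/h$. The last relation makes quantitative the link between multifractality and lack of self-averaging proposed in Ref. [1].

Equation (8) is also the Laplace transform of the limiting law of $-\ln\mathrm{IPR}_q$. This law is that of $-\sum_j\ln i_q(y_j)$, where the $y_j$ form a Poisson process of intensity $\lambda/4$. For $q=2$ its mean is $\pi(2-\sqrt2)\lambda/4\approx0.460\lambda$, while $-\ln\langle\mathrm{IPR}_2\rangle\to\pi\lambda/8\approx0.393\lambda$. Typical and averaged dimensions differ already at leading order.

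At fixed large $h$ and $L\to\infty$, Theorem 1 with $s=2$ gives

$$\nu_2\ge2D_2-\big[\tfrac74+o(1)\big]\,d_2/h.\tag{11}$$

So $R_2$ grows exponentially unless $D_2$ is at most about $7/8$ of $d_2/h$. If typical eigenstates are ergodic, then $R_q\to\infty$ for every $q>1$ at large $h$. Indeed, by the Paley–Zygmund inequality, $\mathrm{IPR}_q\ge\langle\mathrm{IPR}_q\rangle/2$ with probability at least $1/[4(1+R_q)]$, and by Eq. (6) this probability would tend to zero.

*Comparison with the Fibonacci expression.—* The ansatz of Ref. [1] is

$$D_q^{\rm F}=\frac{q\ln f(h^2)-\ln f(h^{2q})}{3(q-1)\ln[(1+\sqrt5)/2]},\qquad f(z)=\frac{(z+1)^2+\sqrt{(z+1)^4+4z^2}}{2z}.$$

Since $\ln f(z)=\ln z+O(1/z)$, it is $O(h^{-2q})$ for $q<1$ and $O(h^{-2})$ for $q>1$. At strong disorder it is therefore excluded by Eq. (6) for $1/2<q<1$, and by Eq. (9) for $q>1$ when $L\propto h$. The curves $D_2^{\rm F}$ and $d_2/h$ cross between $h=4$ and $h=5$, which may help explain the agreement reported there.

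*Conclusions.—* We proved that the averaged eigenstate moments of the strongly disordered Heisenberg chain are multifractal in the thermodynamic limit. For $L\propto h$ and $q>1$, we obtained the exact dimensions, distribution, and growth rate of the fluctuations.

Two limitations remain. At fixed $h$ our bounds are one-sided, so equality in Eq. (5), and even $D_2>0$, are not established. The proofs also require large $h$ and do not cover the region $3<h<5$.

---

# Supplemental Material

Section I diagonalizes a chain without resonances, and Sec. II applies this to the Heisenberg ring after its resonant pairs are solved exactly. Section III bounds $\mathrm{IPR}_q$ for the resulting eigenstates, and Sec. IV performs the averages.

The theorem of Ref. [11] cannot be quoted in Sec. I, because our perturbation depends on the fields and our energies are nonlinear in them. We give a full proof. It takes three ideas from Refs. [8,11]: iterated rotations, the telescoping of denominators, and the joint probabilistic treatment of denominators that overlap little. The norms are of the type used in Ref. [13].

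Constants $C$ may depend on the parameters held fixed, but never on $L$, $h$, or the large number $M$ below.

## I. Diagonalization without resonances

Here the sites lie on a line. For a set of sites $A$, let $\sigma^A$ be $\sigma$ with the spins in $A$ reversed, and let $\nabla_AE(\sigma)=E(\sigma^A)-E(\sigma)$. The *hull* of $A$ is the smallest interval containing it. It has $\ell=\ell(A)$ sites, with $\ell(\emptyset)=0$.

A *term* with interval $I$ and flip set $A$ maps $|\sigma\rangle$ to $f_{I,A}(\sigma)|\sigma^A\rangle$. The coefficient depends only on the spins and fields in $I$, and $I$ contains all sites within distance 6 of $A$. For a sum of terms $\Phi$, we write $\Phi_I$ for the part with interval $I$. A product of overlapping terms is assigned to the union of their intervals.

**Proposition.** There are absolute constants $m>0$ and $c\in(0,1)$ with the following property. Fix $\eta\in(0,1/10)$ and $\ell_0$. Let the fields be independent and uniform on intervals, called *cells*, with lengths in $[\eta/2,\eta]$. Let $E$ be real and diagonal and let $\Phi$ be a sum of Hermitian terms, both extending analytically to within $\eta/2$ of the cells. Suppose that:

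(a) $\nabla_AE$ depends only on spins and fields within distance 6 of $A$, and its partial derivatives are bounded by $C$. For real fields and $x\in A$, $|\partial\nabla_AE/\partial h_x|\ge\eta$.

(b) For real fields, $|\nabla_AE|\ge\eta$ if $1\le\ell(A)\le\ell_0$.

(c) $\|\Phi_I\|\le M^{-m|I|}$, also for complex fields.

If the integer $M$ is large enough, then with probability at least $\exp(-LM^{-c\ell_0})$ there are sums $G_n$ of anti-Hermitian terms such that $U=e^{-G_1}e^{-G_2}\cdots$ gives $U^\dagger(E+\Phi)U=E+K$, with $K$ diagonal and

$$\|K_I\|\le M^{-|I|},\qquad\|G_{n,I}\|\le M^{-|I|-\sqrt n},\tag{S1}$$

$$\|G_{n,I}\|\le C\max_{J\subset I}\|\Phi_J\|\qquad(|I|\le\ell_0,\ n\le\ell_0^2).\tag{S2}$$

### A. The iteration

Before step $n$ the Hamiltonian is $E+K_n+P_n+Q_n$. Here $K_n$ is diagonal, the terms of $P_n$ have $\ell\ge n$, and those of $Q_n$ have $1\le\ell\le3n/2$. Initially $K_1+P_1=\Phi$ and $Q_1=0$.

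Let $V=P_n+Q_n$, and let $V'$ consist of $Q_n$ and the terms of $P_n$ with $\ell=n$. We obtain $G_n$ from $V'$ by dividing each coefficient by $\nabla_A(E+K_n)$. Then $[G_n,E+K_n]=-V'$, and conjugation by $e^{G_n}$ gives

$$E+K_n+(V-V')+\sum_{p\ge1}\Big[\frac{\mathrm{ad}_{G_n}^pV}{p!}-\frac{\mathrm{ad}^p_{G_n}V'}{(p+1)!}\Big].\tag{S3}$$

Terms in the last sum go to $K_{n+1}$ if $\ell=0$, to $Q_{n+1}$ if $1\le\ell\le3n/2$, and to $P_{n+1}$ otherwise.

To write $G_n$ as a sum of terms, define truncated denominators

$$\Delta^n_J=\nabla_A\Big(E+\sum_{I'\subset J}K_{n,I'}\Big),$$

where $J$ always contains the sites within distance 6 of $A$. For a term of $V'$ with interval $I$, put $u(J)=1/\Delta_J^n$ if $J\supset I$, and $u(J)=0$ otherwise. The full inverse denominator is the sum over $J=[a,b]$ of

$$u[a,b]-u[a+1,b]-u[a,b-1]+u[a+1,b-1],$$

and we assign this summand to $J$. If all four entries are present, their denominators are $\Delta_3=\Delta+\alpha+\beta+\gamma$, $\Delta_2=\Delta+\beta$, $\Delta_1=\Delta+\alpha$, and $\Delta$. Here $\alpha,\beta,\gamma$ come from terms of $K_n$ that reach only $a$, only $b$, or both. The summand equals

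$$\frac{\alpha\beta}{\Delta\Delta_1\Delta_2}+\frac{\alpha(\beta+\gamma)}{\Delta_1\Delta_2\Delta_3}-\frac\gamma{\Delta_2\Delta_3}.\tag{S4}$$

The cases with one or two entries are immediate. In every case, each product has at most three inverse denominators and at most two terms of $K_n$. Those terms meet $A$, are evaluated at $\sigma$ or $\sigma^A$, and together with $I$ fill $J$.

Step $n$ is performed on an event $\mathcal F_n$ defined below. We will show that, on this event, the matrix elements of $K_{n+1,I}-K_{n,I}$ have

$$\text{modulus}\le M^{-|I|-60n},\qquad\text{Lipschitz constant}\le2M^{-|I|-50n},\tag{S5}$$

in the maximum norm of the fields in $I$. We extend them to all real values of these fields with the same bounds, by Lipschitz extension and truncation. Cauchy's estimate controls $K_1$. Thus $\Delta_J^n$ is defined for every sample and depends only on the fields in $J$. It has Lipschitz constant $C\ell$, and for $x\in A$ it is monotone in $h_x$ with slope of modulus at least $\eta/2$.

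### B. Depths and diagrams

The *window* of $A$ is its hull enlarged by $6\ell$ sites on each side. The *depth* $t(A,\sigma)$ is the supremum of those $t\in\{1,2,4,\dots\}$ for which $M^t\ge\ell^4$ and $|\Delta_J^{\lceil\ell/2\rceil}|<M^{-t}$ for some $J$ in the window. It is zero if there is no such $t$. For all $J$ in the window,

$$|\Delta_J^{\lceil\ell/2\rceil}|^{-1}\le\ell^8M^{1+2t(A,\sigma)}.\tag{S6}$$

By (b), the depth vanishes when $\ell\le\ell_0$.

A *transition* $T=(I,\sigma,A)$, with $A\subset I$, leads from $\sigma$ to $\sigma^A$. Diagrams record ways of composing a transition:

- A diagram of rank 0, or *leaf*, is a transition.
- A diagram of rank $n\ge1$ is a list of $p\ge1$ diagrams of lower rank. Their transitions are consecutive, and the union of their intervals is an interval. The list represents the composite transition on that union.
- A member of this list may be *marked* if its rank is at most $2n/3$ and its flip set has $\ell=n$. The mark carries the depth of that member's transition.

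The length $|g|$ of a diagram is the total size of its leaf intervals, plus $p\sqrt n$ for every list in it. We write $t(g)$ for the total depth of its marks.

A subdiagram is *hidden* if its interval is covered by leaves outside it. Marks on subdiagrams that are not hidden are *exposed*. A diagram with interval $I$ is *bad* if $|g|\le2|I|$ and its exposed marks have total depth above $|I|/2$.

Let $\mathcal F_n$ be the event that no diagram of rank at most $3n/2$ is bad. It involves only $K_1,\dots,K_n$, so the construction is not circular. Considering a list with one marked leaf shows that, on $\mathcal F_n$,

$$t(A,\sigma)\le\ell/2\qquad(\ell\le3n/2).\tag{S7}$$

Define the weight

$$\rho_n(T)=200|I|+\inf_g\,\{100|g|-6t(g)\},$$

where $g$ runs over diagrams for $T$ of rank at most $n$. It is nonincreasing in $n$ and at most $300|I|$. Concatenating lists shows that a composite transition satisfies

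$$\rho_n(T)\le\sum_{i=1}^p\rho_n(T_i)+100p\sqrt n-200\,\Omega,\qquad\Omega=\sum_i|I_i|-|I|.\tag{S8}$$

**Lemma 1.** On $\mathcal F_n$, $\rho_n(T)\ge200|I|$.

*Proof.* Working upward from the leaves, replace a subdiagram by a single leaf whenever this lowers $100|g|-6t(g)$. Every subdiagram then satisfies $100e\le6t(g)$, where $e=|g|-|I|$. It suffices to prove by induction that $t(g)\le|I|$.

By induction and (S7), a proper subdiagram with interval $I_i$ has total depth at most $3|I_i|/2$, including its own mark. Hence $t(g)\le3|g|/2$, which gives $e\le|I|/10$. Since $g$ is not bad, its exposed marks contribute at most $|I|/2$.

The maximal hidden subdiagrams share no leaves, and each of their sites is covered by at least two leaves. Their intervals therefore have total size at most $2e$. They contribute at most $3e<|I|/2$. ∎

### C. Convergence

For a weight $\omega(T)$, set

$$\|f\|_{a,\omega}=\max_x\sum_{I\ni x}M^{a|I|}\max_\sigma\sum_A|f_{I,A}(\sigma)|\,M^{\omega(I,\sigma,A)}.$$

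Put $\varepsilon_n=M^{-1000\sqrt n}$, $\kappa_n=1000n^{-3/2}$, $a_1=6000$, and $a_{n+1}=a_n-2\kappa_n>0$. We prove the following bounds at rate $a_n$.

| Part | Weight | Bound on the norm |
|---|---|---|
| $K_n$ | $\rho_{n-1}$ | $\sum_{j\le n}\varepsilon_j$ |
| $P_n$ | $\rho_{\min(n-1,\,2\ell/3)}$ | $\varepsilon_n$ |
| $Q_n$ | $\rho_{n-1}+60n-10\ell$ | $\varepsilon_n$ |

They hold for $n=1$ with $m=8000$. In step $n$ the weights are evaluated at a real sample in $\mathcal F_n$. The coefficients may be evaluated at any complex fields within $M^{-10n}$ of that sample.

*Denominators.—* Let $\ell\le3n/2$. In $\Delta_J^n$, return to the real sample, replace $n$ by $\lceil\ell/2\rceil$, and intersect $J$ with the window. By (S5) for the earlier steps, the total change is at most $C\ell^2M^{-6\ell}$. Equations (S6) and (S7) then give

$$|\Delta_J^n|^{-1}\le2\ell^8M^{1+2t(A,\sigma)}.\tag{S9}$$

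*Sums over intervals.—* When the weight of a product is at most the sum of the weights of its factors, the sums over flip sets factorize. Summing over intervals that meet a given $I$ costs a factor $|I|$, and $|I|M^{-\kappa|I|}\le1/(e\kappa)$. An overlapping product thus costs $C/\kappa$ if the rate is lowered by $\kappa$. Lowering it $p$ times by $\kappa/p$ bounds a $p$-fold commutator by $p!\,(C\|G\|/\kappa)^p\|V\|$.

*Generator.—* Apply this to (S4). The denominators cost at most $Cn^{24}M^{3+6t}$. For a term from $P_n$ with $\ell=n$, its diagram may be marked, which absorbs $M^{6t}$. For a term from $Q_n$ we use $6t\le3\ell$. Give these two parts of $G_n$ the weights $\rho_n$ and $\rho_n+60n-13\ell$. At rate $a_n-\kappa_n$, the sum of their norms is at most

$$Cn^{27}M^{3+300\sqrt n}\varepsilon_n\le M^{-690\sqrt n}.\tag{S10}$$

*New terms.—* A product in the last sum of (S3) has at least two off-diagonal factors. Factors derived from $P_n$ have $\ell_i\ge n$. Those derived from $Q_n$ have $\ell_i\le3n/2$ and carry an extra weight of at least $60n-13\ell_i$. If the product has $\ell\le3n/2$, we claim that

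$$200\,\Omega+\sum_{i\text{ from }Q_n}(60n-13\ell_i)\ge60n-10\ell.\tag{S11}$$

If $\Omega<\min_i\ell_i$, no hull contains another. The leftmost and rightmost flips then survive, so $\ell\ge\sum_i\ell_i-\Omega$. There are three cases.

1. With no factor from $Q_n$, this forces $\Omega\ge n/2$, which suffices.
2. With exactly one, of hull size $z$, either $\Omega\ge2z/3$ or $\ell\ge z+n-\Omega$. Each implies (S11).
3. With two or more, the sum in (S11) is at least $81n$.

Give the new terms the weight $\rho_n$, increased by $60(n+1)-10\ell$ when $\ell\le3n/2$. By (S8), (S10), and (S11), their norm at rate $a_{n+1}$ is at most

$$CM^{60+100\sqrt n}\varepsilon_n\sum_{p\ge1}\big(CM^{-590\sqrt n}/\kappa_n\big)^p\le M^{-1420\sqrt n}\le\frac{\varepsilon_{n+1}}{2n}.$$

The old terms $V-V'$ have $|I|>n$. Lowering the rate reduces their norm to at most $M^{-2000/\sqrt n}\varepsilon_n\le[1-1/(2n)]\,\varepsilon_{n+1}$. This proves the table for $n+1$.

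The case $\ell=0$ and Lemma 1 give the first bound in (S5) throughout the complex neighborhood. The Lipschitz bound follows from the Schwarz lemma at distances below $M^{-10n}$, including complex displacements, and from the first bound at larger distances. The induction is complete.

On $\bigcap_n\mathcal F_n$ the iteration therefore converges and gives (S1). Terms inside an interval are generated only by terms inside it. If it has at most $\ell_0$ sites, their denominators are at least $\eta/2$ in modulus. Each step then increases their total norm by at most a constant factor, which proves (S2).

### D. Probability

Let $\mathcal B_I$ be the event that some diagram with interval $I$ is bad. It depends only on fields within distance $6|I|$ of $I$, and it is empty for $|I|\le\ell_0$.

**Lemma 2.** $\mathbb P(\mathcal B_I)\le M^{-c_1|I|}$, with $c_1>0$ absolute.

*Proof.* We select integration variables, estimate the probability for one diagram, and count diagrams.

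*Selection.—* Take any family of exposed marks of a diagram. A mark has level $j$ if $(3/2)^j\le\ell<(3/2)^{j+1}$. Marks of equal level are not nested. Among three intervals with a common site, one is covered by the other two. Hence each site lies in at most two hulls of a given level.

We can therefore keep a fixed fraction of the family so that windows of level $j$ are more than $(3/2)^j$ apart, and all levels agree modulo a large absolute integer. By induction on $j$, clusters of overlapping windows of levels up to $j$ have size at most $20(3/2)^j$. Clusters formed from levels below $j$ are then shorter than $(3/2)^j/4$.

Add these windows in order of increasing level. Call a mark *free* if an endpoint of its hull lies in no earlier window. A mark that is not free joins two different clusters, while a free mark creates at most one cluster. So at least half of the marks are free. Each free mark has a flipped site whose field enters none of the earlier denominators.

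*One diagram.—* Prescribe values $t_i\in\{1,2,4,\dots\}$ with $M^{t_i}\ge\ell_i^4$, and intervals $J_i$, for some exposed marks. Consider the conditions $|\Delta_{J_i}^{\lceil\ell_i/2\rceil}|<M^{-t_i}$.

Divide every cell into $M^t$ equal parts, and call their products $t$-boxes. The parent of a $t$-box is the $(t/2)$-box containing it, or the whole space if $t=1$. If a $t$-box meets the conditions with $t_i=t$, those denominators are at most $CM^{-3t/4}$ in modulus throughout the box.

Apply the selection to these marks, and integrate the fields of the free marks in reverse order. Inside a parent box, each integration gives a factor at most $CM^{-t/4}\le M^{-t/5}$. Iterating over $t=1,2,4,\dots$ bounds the probability of all the conditions by

$$M^{-c_2\sum_it_i},\qquad c_2>0\text{ absolute}.\tag{S12}$$

*Counting.—* Suppose $|g|\le2|I|$. Each member of a rank-$n$ list contributes $\sqrt n$ to $|g|$. There are thus at most $C^{|I|}$ choices for the tree, ranks, marks, leaf sizes, flips within the leaves, and the $J_i$ relative to their hulls. The same holds for the initial spins near $I$. It remains to count the positions of the members in each list.

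In a list $g'$ of rank $n$, exchanging consecutive members more than $6n$ apart changes none of the conditions. We may therefore order them so that their left endpoints, measured from that of $g'$, satisfy

$$x_{i+1}-x_i+|I_{i+1}|+6n\ge0.$$

These $p-1$ integers and $x_1$ are nonnegative and sum to at most $2|g'|+6np$. The number of such tuples is at most

$$e^{(2|g'|+6np)/n^2}\big(1-e^{-1/n^2}\big)^{-p}\le e^{2|g'|/n^2}(Cn^2)^p.$$

Lists of equal rank are disjoint subdiagrams, $\sum n^{-2}$ converges, and $\sum p\sqrt n\le2|I|$. The product over all lists is therefore at most $C^{|I|}$.

Summing (S12) over these choices and over $\sum t_i>|I|/2$ gives $C^{|I|}M^{-c_2|I|/4}$, which proves the lemma. ∎

The Lovász local lemma [14] states that if $\mathbb P(\mathcal B_I)\le z_I\prod_{J\sim I}(1-z_J)$, with $0\le z_I<1$ and the product over neighbors in a dependency graph, then no $\mathcal B_I$ occurs with probability at least $\prod_I(1-z_I)$. Take $z_I=M^{-c_1|I|/2}$ for $|I|>\ell_0$. For large $M$ the product over neighbors is at least $e^{-|I|}$, so the condition holds. This proves the Proposition. ∎

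## II. Resonant pairs in the Heisenberg ring

We fold the ring into a line with the ordering $1,L,2,L-1,\dots$, so ring neighbors are at most two sites apart. Divide $[-h,h]$ into equal cells of length in $[\eta/2,\eta]$, and condition on the cell of each field. Let $\bar h_k$ be its center, $\delta_k=\bar h_k-\bar h_{k+1}$, and $w=h^{1/3}$. A bond with $|\delta_k|\le w$ is called a *pair*.

Write $H=H_z+\sum_kT_k$, where $H_z$ is diagonal and $T_k$ is the hopping on bond $k$. If the pairs are well separated, $H_z+\sum_{\rm pairs}T_k$ splits into two-level problems. For an antiparallel pair the detuning is

$$y_k=h_k-h_{k+1}+\zeta_k,\qquad\zeta_k=(\sigma_{k-1}-\sigma_{k+2})/2,$$

and the splitting is $\sqrt{1+y_k^2}$. Let $U_0$ be the product of the corresponding rotations, with each eigenvector labeled by its dominant configuration. Let $E$ be the resulting diagonal operator.

The cells are *admissible* if none of the following occurs:

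1. Two pairs lie within distance $\ell_0+20$ on the line.
2. A pair has $|\bar h_k|\le10w$, or $|\delta_k+\zeta|<4\eta$ for some $\zeta\in\{0,\pm1\}$.
3. Condition (b) fails for some fields in the cells, at a place where the first two defects are absent.

These defects are local, and their probability per site is at most

$$C_0\,\eta/h+O(h^{-4/3}),\qquad C_0\text{ independent of }\eta.\tag{S13}$$

For the first two this is immediate. For the third, a set $A$ contained in one pair has $|\nabla_AE|\ge1$. Any other $A$ with $\ell\le\ell_0$ contains a site $x$ outside all pairs. Then $\nabla_AE$ is linear in $h_x$ with slope $\pm1$, and it varies by $O(\eta)$ over the cells. Integrating over $h_x$ gives (S13).

For admissible cells, $\sigma_x\,\partial E/\partial h_x$ equals either $1/2$ or $|y_k|/(2\sqrt{1+y_k^2})$. It is at least $\eta/2$, which gives (a). The absence of the second defect also makes $E$ and $U_0$ analytic in the required neighborhood.

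We remove the remaining first-order hopping with the generator $G_0$, whose matrix elements are

$$\langle\sigma'|G_0|\sigma\rangle=\sum_{|\delta_k|>w}\frac{\langle\sigma'|T_k|\sigma\rangle}{H_z(\sigma')-H_z(\sigma)}.$$

Its $k$th term acts on four sites and has norm at most $1/|\delta_k|$. Define $\Phi$ by $U_0^\dagger e^{G_0}He^{-G_0}U_0=E+\Phi$. As in (S3), the contribution of order $p\ge1$ starting from a given bond has norm at most $(C/w)^p$. It lies in an interval whose size is at most an absolute multiple of $p$. Thus (c) holds with $M=\lfloor h^{c_0}\rfloor\le w$, for an absolute $c_0>0$. For $|I|\le\ell_0$ we also have $\|\Phi_I\|\le C\max1/|\delta_k|$, where the maximum is over bonds in $I$ that are not pairs.

Fix $\ell_0$, independently of $\eta$, so that $M^{-c\ell_0}\le h^{-2}$. For any admissible cells, with conditional probability at least $e^{-L/h^2}$, the exact eigenstates are

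$$\psi_\sigma=e^{-G_0}U_0U|\sigma\rangle,\qquad\text{with energies }\ \mathcal E(\sigma)=E(\sigma)+K(\sigma).\tag{S14}$$

All the rotations conserve the magnetization. The spectrum is almost surely simple, because its discriminant is a polynomial in the fields that is nonzero when $h_k$ is a large multiple of $2^k$. So there is no ambiguity in the eigenbasis.

## III. Participation ratios of the exact eigenstates

Fix $b\ge3$. Call a pair *close* if $|\delta_k|\le b$, let $n_b$ be the number of close pairs, and put $Z=\sum_{|\delta_k|>w}\delta_k^{-2}$. Admissible cells are *regular* if

$$n_b\le(L/h)\ln h,\qquad Z\le Lh^{-7/6},$$

and if at least $L/5$ centers lie above $h/2$ and at least $L/5$ lie below $-h/2$.

These additional conditions fail with probability at most $C\exp[-c'(L/h)\ln h]$, for some $c'>0$. This follows from Chernoff's bound, applied separately to even and odd bonds. For $Z$, one uses that $\exp(w^2\delta_k^{-2}\mathbf 1_{|\delta_k|>w})$ has mean at most $1+Cw/h$.

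**Lemma 3.** For regular cells, whenever (S14) holds,

$$\ln\mathrm{IPR}_q(\psi_\sigma)\ge\sum_kF_k(\sigma)-o(L/h),\tag{S15}$$

uniformly in $\sigma$ as $h\to\infty$. Here $F_k=\ln i_q(\delta_k+\zeta_k)-C_{q,b}\,\eta$ for an antiparallel close pair, $F_k=-C_q|\delta_k|^{-3/2}$ for a pair that is not close, and $F_k=0$ otherwise. The constants depend only on their subscripts.

*Proof.* The state $\phi=U_0|\sigma\rangle$ is a product over *blocks*, namely the pairs and the remaining sites. The configurations that dominate $\mathrm{IPR}_q$ may have exponentially small total weight, so we first reweight them.

Let $\Theta$ be a diagonal product operator. On each close pair that is antiparallel in $\sigma$, it multiplies the two components, whose weights in $\phi$ are $p$ and $1-p$, by $p^{(q-1)/2}$ and $(1-p)^{(q-1)/2}$. All its other local entries are 1. Put

$$\chi=\Theta\phi/\|\Theta\phi\|,\qquad\xi=\Theta\psi_\sigma/\|\Theta\psi_\sigma\|.$$

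Let $\hat n$ count the blocks that are excited, meaning orthogonal to their factor of $\chi$. We claim that

$$\Big|\ln\frac{\|\Theta\psi_\sigma\|}{\|\Theta\phi\|}\Big|\le Y,\qquad\langle\xi|\hat n|\xi\rangle\le2Y,\qquad Y=C\Big(Z+\frac{n_b}M+\frac L{h^2}\Big).\tag{S16}$$

For regular cells, $Y\le Lh^{-1-c''}$ with $c''>0$.

The state $\psi_\sigma$ arises from $\phi$ by evolving for unit time with each of the generators $-U_0G_nU_0^\dagger$, $n\ge1$, and $-G_0$. We work with finite products and pass to the limit. Along the evolution $\psi$, follow $\ln\|e^{u\hat n}\Theta\psi\|$. The number $u$ starts at 2 and decreases at rate $u_n=1/[2(n+1)^2]$ during the $n$th factor, so it stays above 1. The derivative is $-u_n\langle\hat n\rangle$ plus the real parts of the expectations of the conjugated terms.

Conjugation increases the norm of a term with interval $I$ by at most $C^{|I|}$. By (S1), terms touching a close pair contribute at most $Cn_b/M$ in total.

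Any other term commutes with $\Theta$. Its conjugate remains anti-Hermitian when compressed to states with no excited block in its support. If $\hat n_I$ counts the excitations there, its contribution is at most

$$C^{|I|}\|G_{n,I}\|\,\langle\hat n_I\rangle^{1/2}\le\theta u_n2^{-|I|}\langle\hat n_I\rangle+\frac{(2C^2)^{|I|}}{\theta u_n}\|G_{n,I}\|^2.$$

For a small constant $\theta$, the first parts sum to at most $u_n\langle\hat n\rangle$. By (S1) and (S2), the second parts sum over $I$ and $n$ to at most $C(Z+L/h^2)$. Hence $\|e^{\hat n}\Theta\psi_\sigma\|\le e^Y\|\Theta\phi\|$.

With $u\equiv0$, only terms touching close pairs change the norm. This gives the first bound in (S16), and Jensen's inequality gives the second.

Now let $\mu=|\xi|^2$ be the distribution of configurations in $\xi$, and let $S(\mu)$ be its Shannon entropy. Jensen's inequality, applied to $\mathrm{IPR}_q=\sum\mu\,(|\psi_\sigma|^{2q}/\mu)$, gives

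$$\ln\mathrm{IPR}_q(\psi_\sigma)\ge(1-q)S(\mu)-2q\langle\xi|\ln\Theta|\xi\rangle+2q\ln\|\Theta\psi_\sigma\|.\tag{S17}$$

Let $\varrho_j$ be the reduced state of block $j$ in $\xi$, and let $\mu_j$ be its diagonal. Then

$$\sum_j\big[S(\mu_j)-S(\varrho_j)\big]\le S(\mu)\le\sum_jS(\mu_j).$$

The upper bound is subadditivity. The lower bound is the superadditivity of coherence [15]: dephasing cannot increase the relative entropy between $\xi$ and $\bigotimes_j\varrho_j$.

Let $e_j$ be the excitation probability of block $j$, so that $\sum e_j\le2Y$. We have $S(\varrho_j)\le Ce_j(1-\ln e_j)$. There are three kinds of blocks.

- For a single site, $S(\mu_j)$ obeys the same bound.
- For a pair that is not close, the nondominant configurations have probability at most $C\delta_k^{-2}+2e_j$. This adds at most an absolute multiple of $|\delta_k|^{-3/2}$ to that bound.
- For a close pair, $\mu_j$ is within $C\sqrt{e_j}$ of its value in $\chi$. Its entropy and its contribution to $\langle\ln\Theta\rangle$ change by at most $Ce_j^{1/3}$.

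By concavity, the errors involving $e_j$ sum to at most

$$CY\ln(L/Y)+Cn_b^{2/3}Y^{1/3}=o(L/h).$$

For an isolated close pair, our choice of $\Theta$ makes (S17) an equality, with value $\ln i_q(y_k)$. Finally, $|y_k-\delta_k-\zeta_k|\le\eta$. ∎

## IV. Averages

### A. The central eigenstates

Assume regular cells and (S14). Let $\Lambda$ consist of the sites in or next to close pairs. Then $|\Lambda|\le\alpha L$ with $\alpha=4(\ln h)/h$, and $\sum F_k$ depends on $\sigma$ only through $\sigma_\Lambda$. The energy $\mathcal E(\sigma)$ differs from $\frac12\sum h_x\sigma_x$ by a function that is $O(L)$ and changes by $O(1)$ under one flip.

Outside $\Lambda$, choose $\lfloor L/10\rfloor$ disjoint *couples* of sites, each with one center above $h/2$ and one below $-h/2$. Switching a couple from $\downarrow\uparrow$ to $\uparrow\downarrow$ conserves the magnetization and raises $\mathcal E$ by an amount in $(h/2,3h)$.

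Fix $\sigma_\Lambda$ and draw a uniform completion with zero magnetization. With probability $1-O(1/L)$, at least $L/50$ couples have each of the two antiparallel orientations. On the cube of their orientations, an energy interval of length $h/2$ selects an antichain. Sperner's theorem, used as in Ref. [16], gives

$$\mathbb P\big(\mathcal E\in[a,a+h/2]\big)\le C/\sqrt L\qquad\text{for every }a.\tag{S18}$$

For large $L$, the central 2% therefore contain all states within $3h$ of the median energy $\mathcal E_*$. Spin reversal shows that $\mathcal E_*=O(L)$.

**Lemma 4.** For fixed large $h$ and large $L$, every $\sigma_\Lambda$ has at least $2^{L-|\Lambda|}e^{-C\alpha^2L}L^{-C}$ completions among the central states.

*Proof.* By Stirling's formula, the number of completions with zero magnetization obeys a bound of this form. By Chebyshev's inequality, at least half of them have $|\mathcal E-\mathcal E_*|\le C\alpha hL$ and have numbers of the two antiparallel orientations that exceed $L/50$ and differ by at most $\alpha L$.

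From each of these, switch uniformly chosen couples in the direction of $\mathcal E_*$. The energy comes within $3h$ of $\mathcal E_*$ in at most $C\alpha L$ steps. At each step, the transition probabilities into a given configuration sum to at most $1+C\alpha$, since the two orientations remain nearly equally numerous. Each configuration thus receives total weight at most $CL(1+C\alpha)^{C\alpha L}$. Dividing by this weight proves the claim. ∎

### B. Products of dilute factors

Let $v_j\ge-1$ be $O(L)$ uniformly bounded, finite-range functions of independent site variables, with a bounded number per site and $\mathbb E|v_j|\le C/h$. Then

$$\ln\mathbb E\prod_j(1+v_j)=\sum_j\mathbb Ev_j+O\Big(\sum_{i\sim j}\mathbb E|v_iv_j|\Big)+O(L/h^2),\tag{S19}$$

where $i\sim j$ denotes distinct factors that share a variable.

To see this, insert the factors one at a time. Assume inductively that each insertion into a smaller product changes its expectation by a factor $1+O(1/h)$. In $\mathbb E[v_j\prod_i(1+v_i)]$, replace the factors with $i\sim j$ by 1. The main term factorizes. The error is at most $C\sum_{i\sim j}\mathbb E|v_iv_j|$ times the expectation with first and second neighbors removed. By induction, these removals change the expectation by a factor $1+O(1/h)$. This closes the induction and proves (S19).

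### C. Proof of Theorem 1

Keep only regular cells and samples for which (S14) holds. Since $\alpha^2=o(1/h)$, Lemmas 3 and 4 give

$$\langle\mathrm{IPR}_q^s\rangle\ge e^{-o(L/h)}L^{-C}\,\mathbb E\Big[\mathbf 1_{\rm regular}\prod_ke^{sF_k}\Big],\tag{S20}$$

where $\mathbb E$ averages over the cells and over independent uniform spins.

First replace "regular" by "admissible". Apply (S19) to the functions $e^{sF_k}-1$ and to minus the indicators of the defects. Products from two different bonds have expectation $O(h^{-2})$. All contributions involving a defect are controlled by (S13). The density of small field differences is $[1+o(1)]/(2h)$, and a bond is antiparallel with probability $1/2$. Therefore

$$\frac hL\ln\mathbb E\Big[\mathbf 1_{\rm admissible}\prod_ke^{sF_k}\Big]=-\frac14\,\mathbb E_\zeta\int_{-b}^b\big[1-i_q(\delta+\zeta)^s\big]\,d\delta+O_b(\eta)+O(b^{-1/2})+o(1).$$

Equation (S19) also gives $\mathbb E\prod e^{2sF_k}\le e^{CL/h}$. By Cauchy–Schwarz, admissible cells that are not regular contribute at most $C\exp[CL/h-c'(L/h)(\ln h)/2]$, which is negligible for large $h$.

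Taking $L\to\infty$, $h\to\infty$, $\eta\to0$, and $b\to\infty$, in this order, proves Eq. (5). ∎

### D. Proof of Theorem 2

Let $L/h\to\lambda$. With probability $1-O(\eta\lambda)-o(1)$, the cells are regular and (S14) holds. For $q>1$ we have $\mathrm{IPR}_q\le1$, so the other samples contribute at most their probability.

Apply (S16) with $\Theta=1$. Now $Y\to0$, so $\psi_\sigma$ approaches $U_0|\sigma\rangle$ in norm, up to a phase and uniformly in $\sigma$. The $2q$-norm is bounded by the Hilbert norm, hence

$$\mathrm{IPR}_q(\psi_\sigma)=\prod_{\text{antiparallel pairs}}i_q(y_k)+o(1).$$

Omitting the pairs that are not close changes this product by at most $C_q\sum_{|\delta_k|>b}\delta_k^{-2}$, whose mean is $O(\lambda/b)$. Replacing $y_k$ by $\delta_k+\zeta_k$ in the others causes a mean error $O_b(\eta\lambda)$.

It remains to find the law of $\sigma_\Lambda$ among the central states, where now $|\Lambda|=O(\ln L)$. For any two assignments of $\sigma_\Lambda$, the ratio of the numbers of zero-magnetization completions tends to 1. The uniform completions can be coupled to differ at no more than $2|\Lambda|$ sites, so their energies differ by $O(h|\Lambda|)$. By (S18), their probabilities of being central differ by $O(|\Lambda|/\sqrt L)$, and both tend to $0.02$. Thus $\sigma_\Lambda$ is asymptotically uniform in total variation.

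We may now apply (S19) to the factors $i_q(\delta_k+\zeta_k)^s$ of the antiparallel close pairs, with independent spins. Since $z\mapsto z^s$ is uniformly continuous on $[0,1]$, all the errors vanish as $\eta\to0$ and then $b\to\infty$. This proves Eq. (8). ∎
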